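\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\numberwithin{section}{part}
\renewcommand{\thepart}{\Roman{part}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\inv}{^{-1}}
\newcommand{\tensor}{\otimes}
\newcommand{\nov}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Finite domination and Novikov modules]{Finite domination and Novikov modules.\\ Rings graded by finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

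\begin{abstract}
Let $L$ be a ring strongly graded by an infinite, finitely generated group~$G$, with identity component~$R$. We show that finite domination over~$R$ of a finite complex of projective $L$-modules is detected by homology with coefficients in two modules of formal series. No further hypothesis on~$G$ is needed. If $G$ is of type $FP_\infty$, the two modules do not depend on the complex; for $G=\bZ$ this is \textsc{Ranicki}'s theorem. We also give a criterion in terms of completions along paths in the \textsc{Cayley} graph, and for $G=\bZ^n$ we determine exactly which families of cones detect finite domination.
\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction}

Let $R$ be a subring of a unital ring~$L$, and let $C$ be a chain complex of projective $L$-modules. One calls $C$ {\it $R$-finitely dominated\/} if, over~$R$, it has the homotopy type of a bounded complex of finitely generated projective modules. It is {\it of finite $m$-type over~$R$\/} if it has the homotopy type of a complex of projective $R$-modules which are finitely generated in degrees at most~$m$.

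The basic example comes from a group extension $1\to N\to\Gamma\to G\to1$. The ring $L=\bZ[\Gamma]$ is strongly graded by~$G$, with identity component $R=\bZ[N]$. A projective resolution of~$\bZ$ over~$L$ has finite $m$-type over~$R$ precisely when $N$ is of type~$FP_m$. In topology the same question arises for regular coverings of finite complexes \cite{DF,Ranicki}.

\medbreak

For $G=\bZ$ the answer is due to \textsc{Ranicki} \cite[Theorem~2]{Ranicki}: {\it a bounded complex of finitely generated free $R[x,x\inv]$-modules is $R$-finitely dominated exactly when it becomes acyclic over both $R\nov{x}$ and $R\nov{x\inv}$.} For $G=\bZ^n$ there is a criterion of \textsc{Sch\"utz} \cite{Schuetz} which uses one \textsc{Novikov} ring for each non-zero real character. It builds on work of \textsc{Bieri} and \textsc{Renz}~\cite{BR} and of \textsc{Sikorav}; see \cite{FGS} for a degreewise version. \textsc{H\"uttemann} and \textsc{Quinn} gave an iterative criterion for \textsc{Laurent} polynomial rings~\cite{HQit}. They then proved that the rings attached to the non-zero cones of a complete fan detect finite domination~\cite{HQ}, and this is the theorem we extend. \textsc{H\"uttemann} and \textsc{Steers} treated strongly $\bZ^n$-graded rings for $n=1$ and $n=2$ \cite{HS1,HS2}.

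For non-abelian~$G$ the closest result we know is that of \textsc{Bieri} and \textsc{Geoghegan}~\cite{BG}. It concerns modules over group rings when $G$ acts properly and cocompactly on a proper CAT(0) space, and it uses one \textsc{Novikov} module, defined by horoballs, for each boundary point. \textsc{Klinge}~\cite{Klinge} characterises finite generation of~$N$ for nilpotent~$G$ by means of partial orders. \textsc{Heim} and \textsc{Thomas}~\cite{HT} prove a coarse analogue of the one-variable theory for quasimorphisms. These results rely on characters or on a substitute for them. The criteria proved here need no such structure on~$G$.

\section*{Informal statement of results}

Let $L$ be strongly graded by an infinite, finitely generated group~$G$. Choose a suitable geodesic line in the \textsc{Cayley} graph. Let $\Lambda^-$ consist of the formal series supported near the negative half of the line. Let $\Lambda^+$ consist of those supported near the positive half, thickened by a sparse sequence of ever larger balls. Our main result, Theorem~\ref{thm:main}, says that {\it a complex $C$ of finitely generated projective $L$-modules has finite $m$-type over~$R$ if and only if
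\[C\tensor_L\Lambda^-\qquad\text{and}\qquad C\tensor_L\Lambda^+\]
have no homology in degrees at most~$m$.} Here the balls must be sparse enough in terms of~$C$. If $G$ is of type $FP_\infty$, one choice detects finite domination for all $L$ and all bounded~$C$. For $G=\bZ$ the two modules are \textsc{Ranicki}'s rings.

A second criterion involves no such choice. Every infinite path~$\omega$ in the \textsc{Cayley} graph determines a completion $L\nov\omega$. For a geodesic ray this is the module of series supported near the ray. If $G$ is of type $F_{m+1}$, then finite $m$-type is equivalent to the vanishing of homology up to degree~$m$ along all paths, or along all asymptotically geodesic paths, or along a single generic path (Theorem~\ref{thm:words}). The hypothesis cannot be weakened to~$F_m$. Geodesic rays suffice if $R$ is right \textsc{Noether}ian, or if $G$ is almost convex, for instance hyperbolic. We do not know whether they suffice for all rings and all groups of type~$F_{m+1}$.

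In general the test objects are modules, but for $G=\bZ^n$ one can use rings. Theorem~\ref{thm:cones} extends the theorem of~\cite{HQ} to all strongly $\bZ^n$-graded rings and to each degree, and puts it in its sharp form: a family of pointed cones detects finite domination if and only if their relative interiors cover $\bR^n\setminus\{0\}$. The least possible number of cones is $n+1$.

\section*{Structure of the paper}

Part~I constructs the \textsc{Novikov} modules. Part~II studies the first degree in which $C$ might fail to be finite. The group acts on the obstruction only up to finitely generated errors, and we control these errors by transporting submodules along words. Part~III contains the three criteria.

\section*{Conventions}

Throughout, $G$ is an infinite group with a finite generating set $S=S\inv$, where $1\notin S$. We write $|g|$ for the word length and $B(r)=\{g : |g|\le r\}$. A word $w$ in~$S$ has length~$|w|$, value $\bar w\in G$ and formal inverse~$w\inv$. It is {\it geodesic\/} if $|w|=|\bar w|$. A {\it factor\/} is a finite subword of consecutive letters, and an infinite word is geodesic if all its factors are.

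The unital ring $L=\bigoplus_{g\in G}L_g$ is strongly graded, that is, $L_gL_{g'}=L_{gg'}$. We put $R=L_1$ and $L_X=\bigoplus_{g\in X}L_g$. Modules are right modules unless stated otherwise. Complexes are indexed homologically and vanish in negative degrees, and $C$ always denotes a complex of projective $L$-modules. ``Finite $m$-type'' refers to~$R$, and is vacuous for $m=-1$. If $C_i=0$ for $i>d$, then finite $d$-type is equivalent to finite domination, by the usual truncation argument.

A complex is {\it $m$-acyclic\/} if its homology vanishes in degrees at most~$m$. A subset of an $R$-module is {\it small\/} if it lies in a finitely generated $R$-submodule.

\part{Novikov modules}

\section{Twists and compressions}

Each $L_g$ is a finitely generated projective $R$-module, and multiplication $P\tensor_RL_g\to P$ is bijective for every $L$-module~$P$ \cite{Dade}. So $U\mapsto UL_g$ is an automorphism of the lattice of $R$-submodules of~$P$, and it preserves finite generation. Moreover, an $R$-linear map $f$ between $L$-modules has a unique $R$-linear {\it twist\/} $f^g$ satisfying
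\[f^g(ca)=f(c)a\qquad\text{for } a\in L_g\ .\]
Twisting respects sums and composites. We have $(f^g)^{g'}=f^{gg'}$ and $f^g(UL_g)=f(U)L_g$, and $f$ is $L$-linear if and only if $f^g=f$ for all~$g$.

\begin{definition}
An {\it $m$-compression\/} of~$C$ is a family of $R$-linear maps $h\colon C_i\to C_{i+1}$ such that the chain map $p=1-\partial h-h\partial$ has small image in every degree $i\le m$.
\end{definition}

\begin{lemma}\label{lem:compress}
For $m\ge0$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $C$ has finite $m$-type;
\item $C$ has an $m$-compression;
\item $C$ has an $(m-1)$-compression such that the endomorphism of $C_m/\partial C_{m+1}$ induced by~$p$ has small image.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i)$\Rightarrow$(ii) let $p$ be the composite of mutually inverse homotopy equivalences $C\to P\to C$, with $P_i$ finitely generated for $i\le m$. The implication (ii)$\Rightarrow$(iii) is trivial.

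Assume (iii). By induction on~$m$ we have $C\simeq P$, with all $P_i$ projective and $P_i$ finitely generated for $i<m$. Composing $p$ with the equivalences gives a chain map $1-\partial\kappa-\kappa\partial$ of~$P$ which has small image in $\bar P=P_m/\partial P_{m+1}$. On~$\bar P$ it differs from the identity by~$\kappa\partial$, which factors through~$P_{m-1}$. Hence $\bar P$ is finitely generated. Choose a finitely generated free module~$F$ and a map $F\to P_m$ which is onto~$\bar P$. The resulting chain map from $F\to P_{m-1}\to\cdots\to P_0$ to~$P$ is bijective on~$H_i$ for $i<m$ and surjective on~$H_m$. Adding free modules in degrees above~$m$ makes it a quasi-isomorphism, and thus a homotopy equivalence.
\end{proof}

\section{Completion along a word}

Let $\omega=s_1s_2\cdots$ be an infinite word. We put
\[g_t=(s_1s_2\cdots s_t)\inv\in G\ ,\qquad \omega[\tau,t]=s_{\tau+1}\cdots s_t\qquad(0\le\tau\le t)\ .\]
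The value of $\omega[\tau,t]$ is $g_\tau g_t\inv$. A {\it width system\/} is a non-empty set $\cW$ of functions $\rho\colon\bN\to[1,\infty)$ with $|\rho(t)-\rho(\tau)|\le|t-\tau|/4$, such that the sum of any two members is bounded above by a member.

\begin{definition}
A sequence $(c_t)_{t\ge0}$ in an $L$-module~$P$ is {\it $\cW$-null\/} if there are a finitely generated $R$-submodule $V\subseteq P$ and a function $\rho\in\cW$ with
\[c_t\in VL_{B(\rho(t))g_t}\qquad\text{for all } t\ .\]
It is {\it $\cW$-\textsc{Cauchy}\/} if $(c_t-c_{t-1})$ is $\cW$-null, where $c_{-1}=0$. We write $P\nov{\omega,\cW}$ for the group of $\cW$-\textsc{Cauchy} sequences modulo $\cW$-null sequences.
\end{definition}

The quotient makes sense because $(c_{t-1})$ is $\cW$-null whenever $(c_t)$ is: indeed $B(\rho(t-1))g_{t-1}\subseteq B(3\rho(t))g_t$.

If $\cW$ consists of the constant functions we omit it from the notation. Thus $(c_t)$ is {\it null\/} if $c_t\in VL_{g_t}$ for some finitely generated~$V$. Null sequences are $\cW$-null for every~$\cW$. For an $R$-linear map~$f$, the sequence $(f^{g_t}c_t)$ is null if $(c_t)$ is null, or if $f$ has small image.

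The functor $P\mapsto P\nov{\omega,\cW}$ is additive. It commutes with direct sums, as a \textsc{Cauchy} sequence lies in a finitely generated $L$-submodule. So $L\nov{\omega,\cW}$ is a left $L$-module, the {\it \textsc{Novikov} module along~$\omega$}, and
\begin{equation}\label{eq:tensor}
C\tensor_LL\nov{\omega,\cW}\cong C\nov{\omega,\cW}\ .
\end{equation}

Call $\omega$ {\it coarsely embedded\/} if, for each~$r$, the factors with value in~$B(r)$ have bounded length. An example is $sss\cdots$ with $s$ of infinite order.

\begin{lemma}\label{lem:series}
Suppose that $\omega$ is geodesic, or that $\omega$ is coarsely embedded and $\cW$ consists of the constants. Then $L\nov{\omega,\cW}$ is the module of formal series $\sum_gf_g$, $f_g\in L_g$, whose support lies in
\[X_\rho=\bigcup_{t\ge0}B(\rho(t))g_t\qquad\text{for some }\rho\in\cW\ .\]
\end{lemma}

\begin{proof}
A sequence in~$L$ is $\cW$-null if and only if, for some $\rho\in\cW$, its $t$th term is supported in the ball $B(\rho(t))g_t$. Each group element lies in only finitely many of these balls. So a \textsc{Cauchy} sequence has a coefficientwise limit, every series as in the statement is such a limit, and $\cW$-null sequences have limit zero.

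Conversely, let $(c_t)$ have limit zero, with $c_t-c_{t-1}$ supported in the $t$th ball. An element~$g$ of the support of~$c_t$ lies in the $\tau$th and in the $\tau'$th ball for some $\tau\le t<\tau'$. Hence
\[|g_\tau g_{\tau'}\inv|\le\rho(\tau)+\rho(\tau')\le2\rho(t)+(\tau'-\tau)/4\ .\]
In the geodesic case this gives $\tau'-\tau\le3\rho(t)$, and so $g\in B(5\rho(t))g_t$. In the other case $\tau'-\tau$ is bounded, and hence so is $|gg_t\inv|$. Thus $(c_t)$ is $\cW$-null.
\end{proof}

\section{Two modules of formal series}\label{sec:two}

The geodesic bi-infinite words form a non-empty, closed, shift-invariant subset of~$S^{\bZ}$. Fix $(s_t)_{t\in\bZ}$ in a minimal non-empty, closed, shift-invariant subset of it, and put
\[\omega^+=s_1s_2\cdots\ ,\qquad\omega^-=s_0\inv s_{-1}\inv\cdots\ .\]
By minimality, every factor of the bi-infinite word occurs in its left half. So {\it if $u$ is a factor of~$\omega^+$, then $u\inv$ is a factor of~$\omega^-$}.

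A {\it gauge\/} is a non-decreasing function $\psi\colon[1,\infty)\to[1,\infty)$ with $\psi(r)\ge2r$. We write $\psi^j$ for its $j$th iterate. Put
\[t_0=0\ ,\qquad t_k=t_{k-1}+8\lceil\psi^k(k)\rceil\ ,\qquad n_k=(t_k+t_{k+1})/2\ ,\]
and for $j\ge0$ define
\[\rho_j(t)=\max\Big\{\psi^j(1),\ \max_{k\ge1}\big(\psi^j(k)-|t-t_k|/4\big)\Big\}\ .\]
These functions bulge at the times~$t_k$ and are narrow at the times~$n_k$. Precisely, $\rho_j\le\rho_{j+1}$ and
\begin{equation}\label{eq:widths}
\psi\circ\rho_j\le\rho_{j+2}\ ,\qquad\rho_0(t_k)\ge k\ ,\qquad\rho_j(n_k)=\psi^j(1)\ \text{ for }k\gg0\ .
\end{equation}
The first inequality is clear where $\rho_j(t)=\psi^j(1)$. If $\rho_j(t)=\psi^j(k)-d$ with $0\le d\le\psi^j(k)$, then $\rho_{j+2}(t)\ge\psi^{j+2}(k)-\psi^j(k)\ge\psi^{j+1}(k)$, as required. For the last equality, note that $|n_k-t_l|\ge4\psi^j(l)$ for all $l\ge j$, while $|n_k-t_l|\to\infty$ for each $l<j$.

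It follows that $\cW_\psi=\{\rho_0,\rho_1,\ldots\}$ is a width system. We define
\[\Lambda^-=L\nov{\omega^-}\ ,\qquad\Lambda^+_\psi=L\nov{\omega^+,\cW_\psi}\ .\]
By Lemma~\ref{lem:series} both are modules of formal series. For $L=R[x,x\inv]$ and $S=\{x,x\inv\}$ they are $R\nov{x}$ and $R\nov{x\inv}$, in some order, for every~$\psi$.

\part{Transport}\label{part:transport}

In this part we fix $m\ge0$. We assume that $C_m$ is finitely generated and that $h$ is an $(m-1)$-compression of~$C$. We put $K=C_m/\partial C_{m+1}$. Choose a finitely generated $R$-submodule $V_0$ with $K=V_0L$, and put $V_r=V_0L_{B(r)}$. Every small subset of~$K$ lies in some~$V_r$.

By Lemma~\ref{lem:compress}, the complex $C$ has finite $m$-type as soon as $pK$ is small. On~$K$ we have $1-p^g=h^g\partial$. Hence, for all $g,g'\in G$,
\begin{equation}\label{eq:small}
(1-p^g)p^{g'}=h^gp^{g'}\partial\colon K\to K\quad\text{has small image.}
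\end{equation}

\section{Transport along words}

For an $R$-submodule $U\subseteq K$ and $s\in S$ put $U\cdot s=p(UL_s)$. This extends to a right action of the monoid of words, which preserves sums and finite generation. We write
\[O(U)=\sum_wU\cdot w\ ,\qquad O_n(U)=\sum_{|w|\le n}U\cdot w\ .\]
For a word $w=s_1\cdots s_n$ define
\[T_w=p\,p^{s_n}p^{s_{n-1}s_n}\cdots p^{s_1\cdots s_n}\colon K\to K\ .\]
Then $T_\emptyset=p$, $T_{ws}=p\,(T_w)^s$ and $T_{sw}=T_w\,p^{s\bar w}$. Induction gives
\begin{equation}\label{eq:T}
T_w(UL_{\bar w})=(pU)\cdot w\ .
\end{equation}
For words $w$ and $w'$ with the same value, let $D(w,w')\subseteq pK$ be the image of $T_w-T_{w'}$. Clearly $D(w,w'')\subseteq D(w,w')+D(w',w'')$.

\begin{lemma}\label{lem:moves}
Let $u$ and $u'$ be words with the same value.
\begin{enumerate}[\rm(a)]
\item The module $D(u,u')$ is small.
\item For all words $x$ and $y$ we have $D(xuy,xu'y)\subseteq D(u,u')\cdot y$.
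\item If $U\subseteq pK$, then $U\cdot u\subseteq U\cdot u'+D(u,u')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Remove the factors of~$T_u$ one at a time from the left. By~\eqref{eq:small}, $T_u-p^{\bar u}$ has small image, which gives~(a). Part~(b) follows from
\[T_{su}-T_{su'}=(T_u-T_{u'})p^{s\bar u}\qquad\text{and}\qquad T_{us}-T_{u's}=p\,(T_u-T_{u'})^s\ .\]
For~(c) write $U=pU'$ and use~\eqref{eq:T}.
\end{proof}

\section{Generation by transport}

Recall that type $F_1$ means finite generation. For $m\ge1$, a group is of type $F_{m+1}$ if and only if it is finitely presented and of type $FP_{m+1}$.

\begin{proposition}\label{prop:generate}
If $G$ is of type $F_{m+1}$, then $pK\subseteq O(V)$ for some finitely generated $R$-submodule $V\subseteq K$.
\end{proposition}

\begin{proof}
For $m=0$ the map $p$ is the identity of~$K$, and $V=V_0$ will do. Let $m\ge1$.

Define $\iota\colon K\to K\tensor_RL$ by $\iota(c)=c\tensor1$. Its twist $\iota^g$ is an isomorphism onto the summand $K\tensor_RL_g$. For finitely generated $V\subseteq K$, let $A_V$ be the quotient of $K\tensor_RL$ by the $L$-submodule generated by $\iota(V)$ and by $(\iota-\iota^s)(pK)$ for $s\in S$. This submodule is the additive span of
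\begin{equation}\label{eq:relations}
\iota^g(VL_g)\quad\text{and}\quad(\iota^g-\iota^{sg})(p^gK)\ ,\qquad g\in G,\ s\in S\ .
\end{equation}
The $A_V$ form a direct system of $L$-modules with limit zero.

\smallskip
{\it Step 1: for large $V$ the image of $\iota(pK)$ in $A_V$ is zero.} We use the direct limit method of \textsc{Brown}~\cite{Brown}. Twisting defines an action of~$G$ on the cochain complex $Y_V=\Hom_R(C,A_V)$, with invariants $\Hom_L(C,A_V)$. The $G$-module $\Hom_R(L,A_V)=\prod_g\Hom_R(L_g,A_V)$ is coinduced, so the terms of~$Y_V$ have no higher $G$-cohomology. We obtain the standard spectral sequence
\[E_2^{i,j}=H^i(G;H^jY_V)\Longrightarrow H^{i+j}\Hom_L(C,A_V)\ .\]
Now pass to the limit over~$V$. As $C$ has finite $(m-1)$-type, $\varinjlim H^jY_V=0$ for $j<m$. As $G$ is of type $FP_{m+1}$, it follows that $\varinjlim E_2^{i,j}=0$ for $j<m$ and $i\le m+1$. These positions contain the targets of all non-trivial differentials leaving $E^{0,m}$. As $C_m$ is finitely generated, the abutment vanishes in the limit in degree~$m$. Therefore
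\[\varinjlim\,(H^mY_V)^G=0\ .\]

The map $C_m\to K\to A_V$ induced by~$\iota$ is a cocycle. Its class is $G$-invariant, because in~$A_V$ we have
\[\iota-\iota^s=(\iota-\iota^s)(p+h\partial)=(\iota-\iota^s)h\partial\ .\]
So for large~$V$ this cocycle equals $f\partial$ for some $R$-linear map $f\colon C_{m-1}\to A_V$. The image of $\iota(pK)$ then lies in $f(pC_{m-1})$. It is therefore small, and it vanishes once $V$ is enlarged further.

\smallskip
{\it Step 2: a map out of $A_V$.} Choose a finite set of relators which presents $G$ as a monoid on~$S$. Enlarge $V$ so that it contains $D(r,\emptyset)$ for each relator~$r$, and $(1-p^g)pK$ for each $g\in S\cup\{1\}$. Put $O=O(V+pV)$.

By Lemma~\ref{lem:moves}(b), the map $T_w$ modulo~$O$ depends only on~$\bar w$. So there is an additive map $\theta\colon K\tensor_RL\to K/O$ with $\theta\iota^{\bar w}=T_w$ for all~$w$. It kills the elements~\eqref{eq:relations}. Indeed, for $\bar w=g$ we have $T_w(VL_g)=(pV)\cdot w\subseteq O$ and
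\[(T_w-T_{sw})(p^gK)=T_w\big((1-p^{sg})p^gK\big)\subseteq T_w(VL_g)\ .\]
Hence $\theta$ factors through~$A_V$, and Step~1 gives $p(pK)\subseteq O$. Since $(1-p)pK\subseteq V$, we conclude that $pK\subseteq O(V+pV)$.
\end{proof}

\section{Novikov homology bounds the transport}

Fix an infinite word~$\omega$. Given a sequence $(v_t)$ in~$K$, define
\begin{equation}\label{eq:recursion}
b_{-1}=0\ ,\qquad b_t=p^{g_t}b_{t-1}+v_t\ .
\end{equation}
Let $v_\tau$ range over $UL_{g_\tau}$, the other terms being fixed. Then for $t\ge\tau$ the element $b_t$ ranges over a coset of
\[p^{g_t}\cdots p^{g_{\tau+1}}(UL_{g_\tau})=(U\cdot\omega[\tau,t])L_{g_t}\ .\]
Consequently,
\begin{equation}\label{eq:choice}
\text{if } U\cdot\omega[\tau,t]\not\subseteq V_r\ ,\text{ then some }v_\tau\in UL_{g_\tau}\text{ gives }b_t\notin V_rL_{g_t}\ .
\end{equation}

\begin{lemma}\label{lem:cauchy}
Suppose that $H_m(C\tensor_LL\nov{\omega,\cW})=0$. If $(v_t)$ is $\cW$-null and $(\partial v_t)$ is null, then the sequence \eqref{eq:recursion} is $\cW$-null.
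\end{lemma}

\begin{proof}
The sequence $\partial b_t=p^{g_t}\partial b_{t-1}+\partial v_t$ in~$C_{m-1}$ is null. Hence $b_t-b_{t-1}=v_t-h^{g_t}\partial b_{t-1}$ is $\cW$-null. Lift it to a $\cW$-null sequence in~$C_m$, and let $(c_t)$ be the sequence of partial sums. Then $c_t$ lifts~$b_t$, and $(c_t)$ is a cycle of $C\nov{\omega,\cW}$. By \eqref{eq:tensor} and the hypothesis, $(c_t-\partial e_t)$ is $\cW$-null for suitable $e_t\in C_{m+1}$. Its image in~$K$ is~$(b_t)$.
\end{proof}

\begin{corollary}\label{cor:bounded}
Suppose that $H_m(C\tensor_LL\nov\omega)=0$, and let $U\subseteq K$ be a small submodule. Then the sum of the modules $U\cdot w$, taken over all factors $w$ of~$\omega$, is small.
\end{corollary}

\begin{proof}
We may assume that $U$ is finitely generated. Fix~$\tau$. Apply Lemma~\ref{lem:cauchy} with $v_\tau$ running through a finite generating set of $UL_{g_\tau}$, and with all other terms zero. This shows that $\sum_tU\cdot\omega[\tau,t]$ is small for each~$\tau$.

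If the whole sum is not small, we can therefore find times $\tau_1\le\tau_1'<\tau_2\le\tau_2'<\cdots$ with $U\cdot\omega[\tau_k,\tau_k']\not\subseteq V_k$. Put $v_t=0$ unless $t$ is one of the~$\tau_k$. Using~\eqref{eq:choice}, choose $v_{\tau_k}\in UL_{g_{\tau_k}}$ successively so that $b_t\notin V_kL_{g_t}$ at $t=\tau_k'$. Then $(v_t)$ is null and $(b_t)$ is not, contrary to Lemma~\ref{lem:cauchy}.
\end{proof}

\part{Novikov homology and finite domination}

\section{Finiteness implies vanishing of Novikov homology}

\begin{proposition}\label{prop:vanish}
Let $h$ be an $m$-compression of~$C$. Suppose that $(h^{g_t}c_t)$ is $\cW$-null for every $\cW$-null sequence $(c_t)$ in~$C_i$, $i\le m$. Then $C\tensor_LL\nov{\omega,\cW}$ is $m$-acyclic. In particular, if $C$ has finite $m$-type, then $C\tensor_LL\nov\omega$ is $m$-acyclic for every~$\omega$.
\end{proposition}

\begin{proof}
A cycle of degree $i\le m$ is represented by a $\cW$-\textsc{Cauchy} sequence $(c_t)$ for which $(\partial c_t)$ is $\cW$-null. Define recursively
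\[e_{-1}=0\ ,\qquad y_t=c_t-\partial e_{t-1}\ ,\qquad e_t=e_{t-1}+h^{g_t}y_t\ .\]
The sequence
\[z_t=c_t-\partial e_t=p^{g_t}y_t+h^{g_t}\partial c_t\]
is $\cW$-null, since $p$ has small image. Hence $y_t=z_{t-1}+(c_t-c_{t-1})$ is $\cW$-null, and so is $e_t-e_{t-1}$. Thus $(e_t)$ is $\cW$-\textsc{Cauchy}, and its boundary is the given cycle.
\end{proof}

Suppose now that $C_i$ is finitely generated for $i\le m+1$. Write $C_i=Q_iL$ with $Q_i$ finitely generated over~$R$, and put $C_i(r)=Q_iL_{B(r)}$. We say that a gauge $\psi$ {\it controls\/} $h$ in degree~$i$ if $h(C_i(r))\subseteq C_{i+1}(\psi(r))$ for all large~$r$. The modules $C_i(r)$ are finitely generated over~$R$. So there is a gauge $\psi_0$ such that every $\psi\ge\psi_0$ controls $h$ in all degrees $i\le m$. If all $C_i$ are finitely generated, one gauge controls $h$ in all degrees.

\begin{corollary}\label{cor:gauge}
If $\psi$ controls an $m$-compression of~$C$ in all degrees $i\le m$, then $C\tensor_L\Lambda_\psi^+$ is $m$-acyclic.
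\end{corollary}

\begin{proof}
A $\cW_\psi$-null sequence in~$C_i$ satisfies $c_t\in C_i(\rho_j(t))L_{g_t}$ for all~$t$, once $j$ is large. As $\rho_j\ge2^j$, \eqref{eq:widths} gives $h^{g_t}c_t\in C_{i+1}(\rho_{j+2}(t))L_{g_t}$ for large~$j$. So Proposition~\ref{prop:vanish} applies.
\end{proof}

\begin{proposition}\label{prop:uniform}
Let $G$ be of type $FP_\infty$. There is a gauge~$\psi$, independent of $L$ and~$C$, such that $C\tensor_L\Lambda^+_\psi$ is acyclic whenever $C$ is $R$-finitely dominated.
\end{proposition}

\begin{proof}
Let $E$ be a resolution of~$\bZ$ by finitely generated free $\bZ[G]$-modules. Since $E\simeq\bZ$ over~$\bZ$, there is a map $h$ which is an $m$-compression of~$E$ for every~$m$. Let $\psi$ control $h$ in all degrees.

For an abelian group~$A$, let $\Omega(A)$ be the left $G$-module of functions $G\to A$ supported in one of the sets $X_{\rho_j}$ belonging to $\omega^+$ and~$\cW_\psi$. The action is by translation. Let $R'=\bZ\oplus A$ be the ring in which $A$ is an ideal of square zero. Corollary~\ref{cor:gauge} applies to the $R'[G]$-complex $E\tensor_{\bZ}R'$ with the compression $h\tensor1$. It gives $H_*(G;\Omega(R'))=0$. Passing to a direct summand, we find
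\[H_*(G;\Omega(A))=0\qquad\text{for every }A\ .\]

Write $\Lambda=\Lambda_\psi^+$. The group $G$ acts on $C\tensor_R\Lambda$ by $g\cdot(ca\tensor f)=c\tensor af$ for $a\in L_g$, with coinvariants $C\tensor_L\Lambda$. The $G$-module $L\tensor_R\Lambda=\bigoplus_gL_g\tensor_R\Lambda$ is induced, so the terms of $C\tensor_R\Lambda$ have no higher $G$-homology. Hence there is a spectral sequence
\[H_i\big(G;H_j(C\tensor_R\Lambda)\big)\Longrightarrow H_{i+j}(C\tensor_L\Lambda)\ .\]
Consider the $G$-equivariant chain map
\[C\tensor_R\Lambda\longrightarrow\varinjlim_j\prod_{g\in X_{\rho_j}}C\tensor_RL_g\cong\Omega(C)\ ,\qquad c\tensor f\mapsto(g\mapsto cf_g)\ .\]
The arrow is natural in the $R$-complex~$C$, and is bijective for finitely generated projective $R$-modules. So it is a homotopy equivalence if $C$ is $R$-finitely dominated. Since $\Omega$ is exact, $H_j(C\tensor_R\Lambda)\cong\Omega(H_jC)$ as $G$-modules, and the spectral sequence vanishes.
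\end{proof}

\section{Cones}

In this section $G=\bZ^n$, written additively, and we identify $\bR^n$ with its dual by the standard inner product. A {\it cone\/} is a non-zero, pointed, rational polyhedral cone $\sigma\subset\bR^n$. We write $\sigma^\vee$ for its dual and $\sigma^\perp$ for its annihilator.

Let $L\nov{\sigma^\vee}$ be the ring of formal series whose support lies in a translate of~$\sigma^\vee$ and meets each coset of~$\sigma^\perp$ in a finite set. For \textsc{Laurent} polynomial rings this is the ring of~\cite{HQ}. For $\xi\ne0$ let $\hat L_\xi$ be the ring of series whose support meets each half space $\langle\xi,\cdot\,\rangle\le r$ in a finite set.

A vector $\xi$ lies in the relative interior of~$\sigma$ if and only if
\begin{equation}\label{eq:relint}
\langle\xi,v\rangle>0\qquad\text{for all }v\in\bZ^n\cap(\sigma^\vee\setminus\sigma^\perp)\ .
\end{equation}
In that case $L\nov{\sigma^\vee}\subseteq\hat L_\xi$, as in~\cite{HQ}. Note also that an $m$-acyclic complex of projective modules has a contraction in degrees at most~$m$. It therefore stays $m$-acyclic under extension of scalars.

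\begin{theorem}\label{thm:cones}
Let $\cF$ be a set of cones. Let $L$ be strongly $\bZ^n$-graded, and suppose that all $C_i$ are finitely generated.
\begin{enumerate}[\rm(a)]
\item If $C$ has finite $m$-type, then $C\tensor_LL\nov{\sigma^\vee}$ is $m$-acyclic for every cone~$\sigma$.
\item Suppose that the relative interiors of the cones in~$\cF$ cover $\bR^n\setminus\{0\}$. If $C\tensor_LL\nov{\sigma^\vee}$ is $m$-acyclic for all $\sigma\in\cF$, then $C$ has finite $m$-type.
\item If they do not cover, there are a commutative ring~$R$ and a bounded complex of finitely generated free $R[\bZ^n]$-modules which is not of finite $0$-type, but which becomes acyclic over $R[\bZ^n]\nov{\sigma^\vee}$ for all $\sigma\in\cF$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Part\/}~(a): Choose $v\in\bZ^n\cap(\sigma^\vee\setminus\sigma^\perp)$. We may assume that $\pm v\in S$. Let $\omega$ be the word with $g_t=tv$. By Lemma~\ref{lem:series}, $L\nov\omega$ consists of the series supported in finitely many translates of~$\bN v$. This is a subring of $L\nov{\sigma^\vee}$, so the claim follows from Proposition~\ref{prop:vanish}.

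\medbreak
{\it Part\/}~(b): The complex $C\tensor_L\hat L_\xi$ is $m$-acyclic for every $\xi\ne0$. We follow the idea of \textsc{Bieri} and \textsc{Renz}~\cite{BR} of pushing chains towards the origin.

After adding a contractible complex we may assume that the $C_i$ are free with chosen finite bases. Then $C_i=\bigoplus_{x\in\bZ^n}C_{i,x}$, where each $C_{i,x}$ is finitely generated over~$R$. We use the \textsc{Euclid}ean norm, and write $C_i\langle r\rangle$ for the sum of the $C_{i,x}$ with $\|x\|\le r$. The {\it shifts\/} of an $L$-linear map are the elements of the supports of its matrix entries. Below, all maps are considered on~$C_i$ for $i\le m$, except that $\partial$ is also considered on~$C_{m+1}$.

Take a contraction of $C\tensor_L\hat L_\xi$ in degrees at most~$m$, and discard the terms of its matrices on which $\xi$ is very large. This gives an $L$-linear map $\kappa$ such that all shifts~$v$ of $\varphi=1-\partial\kappa-\kappa\partial$ satisfy $\langle\xi,v\rangle>0$. By compactness of the unit sphere there are finitely many such pairs $(\kappa_j,\varphi_j)$, $1\le j\le J$, and a number $\epsilon>0$ such that the sets $Z_j(4)$ cover~$\bR^n$, where
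\[Z_j(a)=\{x : \langle x,v\rangle\le-a\epsilon\|x\|\text{ for all shifts $v$ of }\varphi_j\}\ .\]
Let $d$ bound the norms of the shifts of~$\partial$ and of all~$\kappa_j$. Choose $l$ with $l\epsilon\ge2dJ+1$. Let $\chi_j$ be the $R$-linear projection onto the components indexed by $Z_j(3)$, and put
\[\kappa_j'=\kappa_j(1+\varphi_j+\cdots+\varphi_j^{l-1})\chi_j\ ,\qquad\Phi_j=1-\partial\kappa_j'-\kappa_j'\partial\ .\]
All these maps move supports by a bounded distance.

We make two observations about points~$x$ of large norm. First, if $x$ is within a given distance of $Z_j(a)$, then $x\in Z_j(a-1)$. Second, if $x\in Z_j(2)$, then $\|x+v\|\le\|x\|-\epsilon$ for every shift $v$ of~$\varphi_j$. It follows that, far from the origin, $\Phi_j$ raises norms by at most~$2d$. Far from the origin and within a given distance of~$Z_j(4)$, it agrees with~$\varphi_j^l$ and lowers norms by at least~$l\epsilon$.

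Every point lies in some $Z_j(4)$. Hence the chain map $\Phi=\Phi_J\cdots\Phi_1$ lowers all sufficiently large norms by at least $l\epsilon-2dJ\ge1$. So there is an~$r_0$ such that $\Phi$ preserves $C_i\langle r\rangle$ for all $r\ge r_0$, and every element of~$C_i$ is carried into $C_i\langle r_0\rangle$ by some power of~$\Phi$. Moreover, $1-\Phi=\partial\eta+\eta\partial$ for an $R$-linear map~$\eta$.

By induction on~$m$ there is an $(m-1)$-compression of~$C$. Choose $r\ge r_0$ with $pC_{m-1}\subseteq C_{m-1}\langle r\rangle$. For $c\in pC_m$ and large~$q$ we have, modulo boundaries,
\[c\equiv\Phi^qc+\eta\sum_{i<q}\Phi^i\partial c\ \in\ C_m\langle r_0\rangle+\eta\,C_{m-1}\langle r\rangle\ .\]
Thus condition~(iii) of Lemma~\ref{lem:compress} holds.

\medbreak
{\it Part\/}~(c): Let $\xi\ne0$ lie in none of the relative interiors. Let $A$ be the ring of integral \textsc{Laurent} polynomials in $y_1,\ldots,y_n$. Let $R\subset A$ be spanned by the monomials $y^v$ with $\langle\xi,v\rangle\ge0$, and let $L=R[\bZ^n]$, with monomials~$x^v$. Choose a basis $e_1,\ldots,e_n$ of~$\bZ^n$ with all $\langle\xi,e_i\rangle\ge0$. Let $C$ be the \textsc{Koszul} complex on the elements $x^{e_i}-y^{e_i}$, and let $I$ be the ideal they generate.

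The map $x^v\mapsto y^v$ identifies $H_0(C)=L/I$ with~$A$, which is not finitely generated over~$R$. For $\sigma\in\cF$, criterion~\eqref{eq:relint} provides $v\in\bZ^n\cap(\sigma^\vee\setminus\sigma^\perp)$ with $\langle\xi,v\rangle\le0$. The element $1-y^{-v}x^v$ lies in~$I$, so multiplication by it is null-homotopic on~$C$. It is a unit of $L\nov{\sigma^\vee}$, by the geometric series. Hence $C\tensor_LL\nov{\sigma^\vee}$ is acyclic.
\end{proof}

The criterion of~\cite{HQ} is the case of a \textsc{Laurent} polynomial ring and a complete fan. For these rings, part~(b) can also be deduced from \cite{Schuetz,FGS}.

\begin{corollary}
The least number of cones whose \textsc{Novikov} rings detect finite domination, for all~$R$, is $n+1$. No non-zero cone can be omitted from a complete fan.
\end{corollary}

\begin{proof}
Slight enlargements of the $n+1$ maximal cones of the fan of projective $n$-space have interiors which cover $\bR^n\setminus\{0\}$. Given only $n$ cones~$\sigma_i$, choose lattice vectors $v_i\in\sigma_i^\vee\setminus\sigma_i^\perp$. Some $\xi\ne0$ satisfies $\langle\xi,v_i\rangle\le0$ for all~$i$, and by \eqref{eq:relint} it is not covered. Finally, the relative interiors of the cones of a fan are disjoint.
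\end{proof}

\section{Detecting finiteness along words}

We return to general~$G$. An infinite word is {\it asymptotically geodesic\/} if each non-geodesic word occurs in it only finitely often. It is {\it generic\/} if it has every finite word as a factor. Almost every random word is generic.

The pair $(G,S)$ is {\it almost convex\/} in the sense of \textsc{Cannon}~\cite{Cannon} if there is a number~$k$ with the following property. Whenever $g,g'\in B(n)$ and $|g'g\inv|\le3$, there is a word~$z$ of length at most~$k$ such that $\bar zg=g'$ and $\bar yg\in B(n)$ for each suffix $y$ of~$z$. Hyperbolic groups are almost convex.

\begin{theorem}\label{thm:words}
Let $G$ be of type $F_{m+1}$, and let $C_i$ be finitely generated for $i\le m$. If $C$ has finite $m$-type, then $C\tensor_LL\nov\omega$ is $m$-acyclic for every infinite word~$\omega$. Conversely, $C$ has finite $m$-type if $C\tensor_LL\nov\omega$ is $m$-acyclic
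\begin{enumerate}[\rm(a)]
\item for one generic word; or
\item for all asymptotically geodesic words; or
\item for all geodesic words, provided $(G,S)$ is almost convex; or
\item for all geodesic words, provided $R$ is right \textsc{Noether}ian; or
\item for the $2d$ words $sss\cdots$ with $s\in S$, provided that $S=\{x_1^{\pm1},\ldots,x_d^{\pm1}\}$, that $G=G_1\rhd\cdots\rhd G_{d+1}=1$, and that $G_j/G_{j+1}$ is infinite cyclic with generator $x_j\in G_j$.
\end{enumerate}
\end{theorem}

In cases (c)--(e) the coefficients are modules of formal series, by Lemma~\ref{lem:series}. For $G=\bZ^n$, case~(e) is a form of the iterative criterion of~\cite{HQit}.

\begin{proof}
The first assertion is Proposition~\ref{prop:vanish}. For the converse we may assume, by induction on~$m$, that $C$ has finite $(m-1)$-type. So Part~II applies. By Proposition~\ref{prop:generate} there is a finitely generated~$V$ with $pK\subseteq O(V)$. We may enlarge~$V$ at will, and we arrange that $(1-p)pK\subseteq V$. It suffices to prove that $O(V)$ is small. In case~(a) this is Corollary~\ref{cor:bounded}.

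\medbreak
For (b)--(d) suppose that $O(V)$ is not small, and write $O_n=O_n(V)$, with $O_{-1}=0$. We first note that
\begin{equation}\label{eq:exhaust}
\text{every small subset of $O(V)$ lies in some $O_n$.}
\end{equation}
Indeed, $O(V)=V+pK$. So if $c\in O(V)\cap V_r$, then $c=(1-p)c+pc$ lies in $V+pV+pV_r$, which is a finitely generated submodule of~$O(V)$.

Call a word $w$ {\it essential\/} if $V\cdot w\not\subseteq O_{|w|-1}$. Prefixes of essential words are essential. There are infinitely many essential words, since otherwise $O(V)=O_n$ for some~$n$. By \textsc{K\"onig}'s lemma there is an infinite word $\omega=s_1\omega'$ all of whose prefixes are essential. By~\eqref{eq:exhaust}, the sum of the modules $V\cdot\omega[0,t]$ is not small. Corollary~\ref{cor:bounded}, applied to $V$ and to $V\cdot s_1$, gives
\begin{equation}\label{eq:nonzero}
H_m(C\tensor_LL\nov\omega)\ne0\qquad\text{and}\qquad H_m(C\tensor_LL\nov{\omega'})\ne0\ .
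\end{equation}

\medbreak
{\it Case\/}~(b): Let $u$ be a non-geodesic word, and let $u'$ be a shorter word with the same value. By~\eqref{eq:exhaust}, $D(u,u')\subseteq O_n$ for some~$n$. If $|x|>n$, then Lemma~\ref{lem:moves}(c) gives
\[V\cdot xu\subseteq V\cdot xu'+D(u,u')\subseteq O_{|xu|-1}\ ,\]
so $xu$ is not essential. Thus $\omega$ is asymptotically geodesic, and \eqref{eq:nonzero} contradicts the hypothesis.

\medbreak
{\it Case\/}~(c): Take $V$ so large that it contains $D(u,u')$ whenever $|u|,|u'|\le k+2$. Let $\nu(g)$ be the lexicographically least geodesic word with value~$g$. Suffixes of such words are again of this form. We claim: {\it if all suffixes of~$w$ have their values in~$B(n)$, then $D(w,\nu(\bar w))\subseteq O_n$.}

This is trivial for $n=0$. Let $n\ge1$. Working through~$w$ from the right and using Lemma~\ref{lem:moves}(b), we reduce to the case $w=s\nu(g)$ with $g,sg\in B(n)$. Write $\nu(g)=a\nu(g')$ and $\nu(sg)=b\nu(g'')$, with $|a|,|b|\le1$ and $g',g''\in B(n-1)$. Almost convexity provides a word~$z$ of length at most~$k$ with $\bar zg'=g''$, such that all suffixes of $z\nu(g')$ have their values in $B(n-1)$. Then
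\[D\big(sa\nu(g'),bz\nu(g')\big)\subseteq V\cdot\nu(g')\subseteq O_{n-1}\ ,\]
and, by induction,
\[D\big(bz\nu(g'),b\nu(g'')\big)\subseteq D\big(z\nu(g'),\nu(g'')\big)\subseteq O_{n-1}\ .\]
This proves the claim.

If $w$ is non-geodesic of length~$n$, all its suffixes have their values in $B(n-1)$. So $V\cdot sw\subseteq V\cdot s\nu(\bar w)+O_{n-1}\subseteq O_n$, and $sw$ is not essential. Thus $\omega'$ is geodesic, and \eqref{eq:nonzero} is again a contradiction.

\medbreak
{\it Case\/}~(d): Let $H=H_m(C)\subseteq K$. This is an $L$-submodule on which $p$ is the identity. As $\partial pK$ is finitely generated, we may assume that $pK\subseteq V+H$. Choose a finitely generated $U\subseteq H$ with $V\cdot s\subseteq V+U$ for all $s\in S$. Then $O(V)\subseteq V+O(U)$, so $O(U)$ is not small.

Since $R$ is \textsc{Noether}ian, \eqref{eq:exhaust} holds for~$U$. We may therefore repeat the argument leading to~\eqref{eq:nonzero} with $U$ in place of~$V$. Now $U\cdot w=UL_{\bar w}$ depends only on~$\bar w$, so essential words are geodesic. This is a contradiction.

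\medbreak
{\it Case\/}~(e): Let $S_j=\{x_j^{\pm1},\ldots,x_d^{\pm1}\}$. We show by descending induction on~$j$ that, for every small~$U$, the sum of the $U\cdot w$ over all words in~$S_j$ is small. After applying the first letter we may assume that $U\subseteq pK$.

Call a word {\it sorted\/} if it is a word in~$S_{j+1}$ followed by a power of one of the letters~$x_j^{\pm1}$. By induction and Corollary~\ref{cor:bounded}, the assertion holds for the sum over sorted words. Working from the right, every word in~$S_j$ can be sorted by finitely many types of replacement:
\[x_j^{\pm1}a\ \mapsto\ u_a^\pm x_j^{\pm1}\qquad\text{and}\qquad x_j^{\pm1}x_j^{\mp1}\ \mapsto\ \emptyset\ ,\]
where $a\in S_{j+1}$ and $u_a^\pm$ is a fixed word in~$S_{j+1}$. At each step the part of the word to the right of the replacement is sorted. Let $D$ be the sum of the modules $D(u,u')$ belonging to these replacements; it is small. Lemma~\ref{lem:moves} shows that $U\cdot w$ lies in the sum of the $(U+D)\cdot y$ with $y$ sorted, and this sum is small.
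\end{proof}

\begin{example}
For $m\ge1$ the hypothesis $F_{m+1}$ cannot be replaced by~$F_m$. Let $G$ be a \textsc{Stallings}--\textsc{Bieri} group of type~$F_m$ for which $H_{m+1}(G;\bZ)$ is not finitely generated~\cite{Bieri}. Let $L=\bZ[G]$, with augmentation ideal~$I$. Take a free resolution $E$ of~$\bZ$ which is finitely generated in degrees at most~$m$, and put $Z=\ker(E_m\to E_{m-1})$. Let $C$ agree with~$E$ in degrees at most~$m$, let $C_{m+1}$ be free with $\partial C_{m+1}=ZI$, and let $C$ vanish in higher degrees.

Then $H_m(C)=Z/ZI$ contains $H_{m+1}(G;\bZ)$, so $C$ is not of finite $m$-type. Also, $G$ acts trivially on $H_i(C)$ for $i\le m$.

For any~$\omega$, the complex $\Pi$ of null sequences in~$C$ is isomorphic to $C\tensor_{\bZ}\bZ^{\bN}$, by $c\tensor(a_t)\mapsto(a_tcg_t)$. Passing to differences gives an exact sequence
\[0\longrightarrow\Pi\xrightarrow{1-\delta}\Pi\longrightarrow C\nov\omega\longrightarrow0\ ,\]
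where $\delta(c_t)=(c_{t-1})$. On $C\tensor\bZ^{\bN}$ the map $\delta$ is $\sum_{s\in S}s\tensor\delta_s$, where the $\delta_s$ add up to the shift of~$\bZ^{\bN}$. As $\bZ^{\bN}$ is flat and the action is trivial, $1-\delta$ acts on $H_i(\Pi)=H_i(C)\tensor\bZ^{\bN}$ as $1\tensor(1-\text{shift})$ for $i\le m$. This map is bijective. So $C\tensor_LL\nov\omega$ is $m$-acyclic for every~$\omega$.
\end{example}

\section{The main theorem}

The last criterion needs no finiteness hypothesis on~$G$ beyond finite generation. The modules $\Lambda^-$ and $\Lambda^+_\psi$ are those of \S\ref{sec:two}.

\begin{theorem}\label{thm:main}
Let $G$ be an infinite, finitely generated group, and let $L$ be a strongly $G$-graded ring with identity component~$R$.
\begin{enumerate}[\rm(a)]
\item Let $C$ be a complex of projective $L$-modules which are finitely generated in degrees at most $m+1$. The following are equivalent:
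\begin{enumerate}[\rm(i)]
\item $C$ has finite $m$-type over~$R$;
\item $C\tensor_L\Lambda^-$ and $C\tensor_L\Lambda^+_\psi$ are $m$-acyclic for all sufficiently large gauges~$\psi$;
\item $C\tensor_L\Lambda^-$ and $C\tensor_L\Lambda^+_\psi$ are $m$-acyclic for some gauge~$\psi$.
\end{enumerate}
\item If $G$ is of type $FP_\infty$, there is a gauge~$\psi$, independent of~$L$, with the following property. A bounded complex $C$ of finitely generated projective $L$-modules is $R$-finitely dominated if and only if $C\tensor_L\Lambda^-$ and $C\tensor_L\Lambda^+_\psi$ are acyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Part\/}~(a): The implication (i)$\Rightarrow$(ii) follows from Proposition~\ref{prop:vanish} and Corollary~\ref{cor:gauge}, and (ii)$\Rightarrow$(iii) is trivial.

Assume~(iii). By induction on~$m$ we may suppose that $C$ has finite $(m-1)$-type, so Part~II applies. We must show that $pK$ is small. Put
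\[U_k=pK\cap V_k\qquad\text{and}\qquad u_k=\omega^+[t_k,n_k]\qquad(k\ge1)\ .\]
Let $r_k\ge0$ be the least integer with $U_k\cdot u_k\subseteq V_{r_k}$.

We first use $\Lambda_\psi^+$ to show that the $r_k$ are bounded. Consider the recursion~\eqref{eq:recursion} for~$\omega^+$, with $v_t=0$ unless $t=t_k$ for some $k\ge1$. By~\eqref{eq:choice} we can choose $v_{t_k}\in U_kL_{g_{t_k}}$ successively so that
\[b_{n_k}\notin V_{r_k-1}L_{g_{n_k}}\qquad\text{whenever }r_k>0\ .\]
The sequence $(v_t)$ is $\cW_\psi$-null, because $\rho_0(t_k)\ge k$. The sequence $(\partial v_t)$ is null, because $\partial U_k\subseteq pC_{m-1}$. So $(b_t)$ is $\cW_\psi$-null by Lemma~\ref{lem:cauchy}. By~\eqref{eq:widths}, each $\rho_j$ is bounded at the times~$n_k$. Hence there is an~$r$ with $b_{n_k}\in V_rL_{g_{n_k}}$ for all~$k$, and therefore $r_k\le r$.

We now use $\Lambda^-$ to undo the transport. Let $D=\sum_{s\in S}D(ss\inv,\emptyset)$, a small module. Cancel the word $u_ku_k\inv$ from the middle outwards. Lemma~\ref{lem:moves} gives
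\[U_k\subseteq U_k\cdot u_ku_k\inv+D(u_ku_k\inv,\emptyset)\subseteq V_r\cdot u_k\inv+\sum_yD\cdot y\ ,\]
where $y$ runs through the suffixes of~$u_k\inv$. All these words are factors of~$\omega^-$. By Corollary~\ref{cor:bounded}, the right-hand side lies in a finitely generated submodule which does not depend on~$k$. So $pK=\bigcup_kU_k$ is small, and Lemma~\ref{lem:compress} gives~(i).

\medbreak
{\it Part\/}~(b): Take the gauge of Proposition~\ref{prop:uniform}. If $C$ is $R$-finitely dominated, both complexes are acyclic by Propositions~\ref{prop:vanish} and~\ref{prop:uniform}. The converse is part~(a), applied with $m$ the top degree of~$C$.
\end{proof}

Applying Theorems~\ref{thm:main} and~\ref{thm:words} to a projective resolution of~$\bZ$ over $L=\bZ[\Gamma]$ gives the following criterion for normal subgroups.

\begin{corollary}
Let $\Gamma$ be a group of type $FP_{m+1}$, and let $N$ be a normal subgroup of infinite index. Then $N$ is of type $FP_m$ if and only if, for some gauge~$\psi$,
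\[H_i(\Gamma;\Lambda^-)=H_i(\Gamma;\Lambda_\psi^+)=0\qquad\text{for all }i\le m\ .\]
If $\Gamma/N$ is hyperbolic, this holds if and only if $H_i(\Gamma;\bZ[\Gamma]\nov\omega)=0$ for all $i\le m$ and all geodesic rays $\omega$ of~$\Gamma/N$.\qed
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Bieri} R.~Bieri, {\it Homological dimension of discrete groups}, Queen Mary College Mathematics Notes, London, 1976.

\bibitem{BG} R.~Bieri and R.~Geoghegan, {\it Higher horospherical limit sets for $G$-modules over CAT(0)-spaces}, arXiv:1712.05480.

\bibitem{BR} R.~Bieri and B.~Renz, {\it Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. {\bf 63} (1988), 464--497.

\bibitem{Brown} K.~S.~Brown, {\it Homological criteria for finiteness}, Comment. Math. Helv. {\bf 50} (1975), 129--135.

\bibitem{Cannon} J.~W.~Cannon, {\it Almost convex groups}, Geom. Dedicata {\bf 22} (1987), 197--210.

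\bibitem{Dade} E.~C.~Dade, {\it Group-graded rings and modules}, Math. Z. {\bf 174} (1980), 241--262.

\bibitem{DF} W.~G.~Dwyer and D.~Fried, {\it Homology of free abelian covers.~I}, Bull. London Math. Soc. {\bf 19} (1987), 350--352.

\bibitem{FGS} M.~Farber, R.~Geoghegan and D.~Sch\"utz, {\it Closed 1-forms in topology and geometric group theory}, arXiv:0810.0962.

\bibitem{HT} P.~Heim and W.~Thomas, {\it Quasimorphisms and Poincar\'e duality in dimension~3}, arXiv:2606.18034.

\bibitem{HQit} T.~H\"uttemann and D.~Quinn, {\it Finite domination and Novikov rings. Iterative approach}, arXiv:1108.2995.

\bibitem{HQ} T.~H\"uttemann and D.~Quinn, {\it Finite domination and Novikov rings. Laurent polynomial rings in several variables}, arXiv:1410.4352.

\bibitem{HS1} T.~H\"uttemann and L.~Steers, {\it Finite domination and Novikov homology over strongly $\bZ$-graded rings}, arXiv:1602.02573.

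\bibitem{HS2} T.~H\"uttemann and L.~Steers, {\it Finite domination and Novikov homology over strongly $\bZ^2$-graded rings}, arXiv:2207.14629.

\bibitem{Klinge} K.~Klinge, {\it Sigma invariants for partial orders on nilpotent groups}, preprint, 2023.

\bibitem{Ranicki} A.~Ranicki, {\it Finite domination and Novikov rings}, Topology {\bf 34} (1995), 619--632.

\bibitem{Schuetz} D.~Sch\"utz, {\it Finite domination, Novikov homology and nonsingular closed 1-forms}, Math. Z. {\bf 252} (2006), 623--654.

\end{thebibliography}

\end{document}
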